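# A short proof of the intermediate value theorem for spectra of Moran measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wu proved that a Moran spectral measure $\mu$ with consecutive digits and bounded bases has, for each $t\in[0,\overline{\dim}_e\mu]$, continuum many spectra of Beurling dimension $t$. We give a short proof from first principles. At each stage of a recursion, we deal the new frequencies into piles like cards and move each pile to its own scale. The number of piles determines the dimension, and the choice of scales gives continuum many spectra. The proof also removes the boundedness hypothesis.

## 1. The theorem

Let $q_n\ge2$ and $r_n\ge1$ be integers for $n\geq 1$, and put

$$b_n=q_nr_n,\qquad B_n=b_1\cdots b_n,\qquad Q_n=q_1\cdots q_n,\qquad B_0=Q_0=1 .$$

The *Moran measure* $\mu$ is the law of $X=\sum_{k\ge1}d_k/B_k$, where the digits $d_k$ are independent and uniform on $\{0,\dots,q_k-1\}$. A set $\Lambda\subset\mathbb R$ is a *spectrum* of $\mu$ if the functions $e_\lambda(x)=e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$.

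The *Beurling dimension* of a nonempty set $A\subset\mathbb R$ is

$$\dim A=\limsup_{h\to\infty}\frac{\log N_A(h)}{\log h},\qquad N_A(h)=\sup_{x\in\mathbb R}\#\big(A\cap(x,x+h]\big).$$

Equivalently, it is the infimum of the $u>0$ for which $N_A(h)/h^u\to0$. The *upper entropy dimension* of $\mu$ is

$$\overline{\dim}_e\mu=\limsup_{j\to\infty}\frac{H_j}{\log 2^j},\qquad H_j=-\sum_I\mu(I)\log\mu(I),$$

where $I$ runs over the half-open dyadic intervals of length $2^{-j}$.

**Theorem.** *Suppose that $r_n\ge2$ for infinitely many $n$, and let*

$$s=\limsup_{n\to\infty}\frac{\log Q_n}{\log B_n}.$$

1. *We have $\overline{\dim}_e\mu=s$, and every spectrum of $\mu$ has Beurling dimension at most $s$.*
2. *For every $t\in[0,s]$, the set of spectra of $\mu$ with Beurling dimension $t$ has the cardinality of the continuum.*

### Previous results

An and He [1] proved that $\mu$ has a spectrum. Shi [10] proved $\dim\Lambda\le\overline{\dim}_e\mu$ for spectra of general measures. Spectra of dimension zero were constructed by Dai, He and Lai [3] for self-similar measures with consecutive digits, and by An and Lai [2] for singular self-affine measures generated by Hadamard triples.

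Li and Wu [7, Theorems 1.1 and 1.2] proved the theorem above under the stronger hypotheses that $r_n\ge2$ for all $n$ and $\sup_n b_n<\infty$. This settled a conjecture of Fu, He and Wen on Bernoulli convolutions. Their proof selects a digit-restricted subset of dimension $t$ in the canonical spectrum and completes it by a lacunary set. It uses:

- the tree criterion of Dai and Sun [4] for completeness;
- a formula for the Beurling dimension of integer Moran sets, proved by case analysis;
- an inductive selection of digit sets to reach the value $t$;
- results on local and packing dimensions to compute $\overline{\dim}_e\mu$;
- separate treatments of the endpoints, including a second construction, based on a theorem of Strichartz [11], for the cardinality at $t=s$.

For self-similar measures generated by Hadamard triples, Liu and Yan [8] and Lu [9] have since prescribed the Beurling density as well as the dimension. They also build a digit-defined core and then a lacunary completion. We do not address densities here.

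### What is new

The proof below needs none of the five ingredients just listed. The new device is to *deal* a finite set into $L$ piles in increasing order. Each pile then receives a fraction $1/L$ of the points in every interval, up to an error of one. Thus we never need to know the digit structure of the frequencies, and there is no division into a core and a completion.

One construction gives every $t\in[0,s]$ and the cardinality statement. It allows unbounded $b_n$, and the remaining hypothesis on $r_n$ is necessary (Section 4).

Two ideas are borrowed, and both are proved below. Moving frequencies by large periods while keeping the tail of the Fourier transform bounded below comes from [3, 2]. Deducing completeness from such a bound goes back to Strichartz [11], and we use the step-function argument found in Dutkay and Lai [5]. The proof does not rely on any cited result.

## 2. Two estimates

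Put $\rho_n=B_n/q_n=r_nB_{n-1}$, so that $\rho_{n+1}\ge B_n\ge2\rho_n$. Let $\mu_n$ be the law of $X_n=\sum_{k\le n}d_k/B_k$. It is uniform on $Q_n$ points of $B_n^{-1}\mathbb Z$, so $L^2(\mu_n)$ has dimension $Q_n$. Since $q_k\le b_k$, with strict inequality infinitely often,

$$0\le X-X_n<\sum_{k>n}\frac{b_k-1}{B_k}=\frac1{B_n}.\tag{1}$$

By independence, the Fourier transform $\widehat\mu(\xi)=\int e^{-2\pi i\xi x}\,d\mu(x)$ factors as $\widehat\mu=\widehat\mu_nT_n$, where

$$\widehat\mu_n=\prod_{k\le n}\phi_k,\qquad T_n=\prod_{k>n}\phi_k,\qquad \phi_k(\xi)=\frac1{q_k}\sum_{d=0}^{q_k-1}e^{-2\pi i d\xi/B_k}.$$

The function $\phi_k$ has period $B_k$, satisfies $|\phi_k|\le1$, and vanishes at $j\rho_k$ for integers $j$ with $0<|j|<q_k$.

Call a set *orthogonal for $\nu$* if $\widehat\nu$ vanishes at the difference of any two distinct elements. This says that the corresponding exponentials are orthogonal in $L^2(\nu)$. A set that is orthogonal for $\mu_n$ is orthogonal for $\mu$.

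**The tail estimate.** Write $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. Summing the geometric series and using $|\sin y|\le|y|$ gives

$$|\phi_k(\xi)|=\left|\frac{\sin(\pi\xi/\rho_k)}{q_k\sin(\pi\xi/B_k)}\right|\ge\operatorname{sinc}(\xi/\rho_k)\qquad(|\xi|<\rho_k).$$

The function $\operatorname{sinc}$ is even, is positive and decreasing on $[0,1)$, and equals $1-O(x^2)$. Since $\rho_{n+1+i}\ge2^i\rho_{n+1}$, it follows that

$$|T_n(\xi)|\ge\prod_{i\ge0}\operatorname{sinc}\big(2^{-i}\xi/\rho_{n+1}\big)>0\qquad(|\xi|<\rho_{n+1}).\tag{2}$$

**The counting estimate.** For $h\ge B_1$, choose $n$ with $B_{n-1}\le h<B_n$ and set $G(h)=Q_{n-1}(h/\rho_n+2)$. Write $Q_k=B_k^{s_k}$, so that $0<s_k\le1$ and $\limsup s_k=s$. Then, as $h\to\infty$,

$$G(h)=hB_n^{s_n-1}+2B_{n-1}^{s_{n-1}}\le h^{s_n}+2h^{s_{n-1}}\le h^{s+o(1)}.\tag{3}$$

Let $A$ be orthogonal for $\mu$, and consider its points in a half-open interval of length $\rho_n$. By (2), $T_{n-1}$ does not vanish at their differences. These points are therefore orthogonal for $\mu_{n-1}$, so there are at most $Q_{n-1}$ of them. Covering $(x,x+h]$ by $\lceil h/\rho_n\rceil$ such intervals gives

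$$N_A(h)\le G(h).\tag{4}$$

**Proof of part 1.** By (3) and (4), every spectrum has dimension at most $s$.

By (1), $0\le X-X_{n-1}<q_n/B_n=1/\rho_n$. Thus $\mu$ is carried by $Q_{n-1}$ intervals of length $1/\rho_n$. For $B_{n-1}\le2^j<B_n$, these meet at most $G(2^j)$ dyadic intervals of length $2^{-j}$. Hence $H_j\le\log G(2^j)$, and (3) gives $\overline{\dim}_e\mu\le s$.

Conversely, given $n$, choose $j$ with $B_n\le2^j<2B_n$. A dyadic interval of length $2^{-j}$ meets at most two of the intervals $[i/B_n,(i+1)/B_n)$, and each of these has mass at most $1/Q_n$ by (1). Hence

$$\frac{H_j}{\log 2^j}\ge\frac{\log(Q_n/2)}{\log(2B_n)},$$

and $\overline{\dim}_e\mu\ge s$. $\square$

## 3. Proof of part 2

Choose $\theta\in[0,1]$ with $t=\theta s$, and choose any infinite set

$$M\subset\{m\ge2:\ r_{m+1}\ge2\}.$$

### The construction

Start with $\Lambda_0=\{0\}$. At stage $n\ge1$, do the following.

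- **Extend.** Reduce the numbers $\lambda+j\rho_n$, for $\lambda\in\Lambda_{n-1}$ and $1\le j<q_n$, modulo $B_n$ into $(-B_n/2,B_n/2]$. Call the resulting set $F_n$.
- **Deal.** Put $L_n=\lceil(\#F_n)^{1-\theta}\rceil$. Split $F_n$ into $L_n$ piles by placing its $i$-th smallest element in pile $i \bmod L_n$. No pile is empty, since $L_n\le\#F_n$.
- **Move.** Translate each pile in turn by $B_m$, where $m$ is the least element of $M$ not yet used. Add the translated piles to $\Lambda_{n-1}$ to obtain $\Lambda_n$.

Let $\Lambda=\bigcup_n\Lambda_n$.

Every stage uses at least one element of $M$, and $\min M\ge2$. Hence each $m\in M$ is used exactly once, and an $m$ used at stage $n$ satisfies $m>n$. In particular $B_n$ divides $B_m$ and $B_n/2\le B_m/4$, so the pile moved by $B_m$ lands in the window

$$W_m=\left[\tfrac34B_m,\tfrac54B_m\right].$$

The windows $W_2,W_3,\dots$ are disjoint, and the gap between $W_m$ and $W_{m+1}$ is at least $B_m/4\ge2^{m-2}$.

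### Step 1: $\Lambda_n$ is a spectrum of $\mu_n$

This is clear for $n=0$. Assume it for $n-1$, and consider the $Q_n$ numbers

$$\lambda+j\rho_n\qquad(\lambda\in\Lambda_{n-1},\ 0\le j<q_n).$$

If two of them have different $\lambda$, then $\widehat\mu_{n-1}$ vanishes at their difference, because its period $B_{n-1}$ divides $\rho_n$. If they have the same $\lambda$ and different $j$, then $\phi_n$ vanishes at their difference. So they are pairwise orthogonal for $\mu_n$, and in particular distinct.

This remains true when each is changed by a multiple of the period $B_n$ of $\widehat\mu_n$. Therefore $\Lambda_n$ is orthogonal for $\mu_n$ and has $Q_n$ elements, so it is a spectrum of $\mu_n$. For the same reason, $F_n$ is orthogonal for $\mu_n$ and

$$\#F_n=Q_n-Q_{n-1}\ge Q_n/2 .$$

It follows that $\Lambda$ and each $F_n$ are orthogonal for $\mu$.

### Step 2: $\Lambda$ is a spectrum of $\mu$

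Put $c=\prod_{i\ge0}\operatorname{sinc}(\frac58 2^{-i})\in(0,1)$. By (2), $|T_k(\xi)|\ge c$ whenever $|\xi|\le\frac58\rho_{k+1}$. We claim that

$$|T_n(\lambda)|\ge c^2\qquad(\lambda\in\Lambda_n).\tag{5}$$

Since $T_n(0)=1$ and $|T_n(\lambda)|$ is nondecreasing in $n$, it suffices to treat a point added at stage $n$. Such a point is $\lambda=a+B_m$ with $a\in F_n$, $m\in M$ and $m>n$. We have $|a|\le\frac12B_n\le\frac12\rho_{n+1}$. Because $r_{m+1}\ge2$, we also have $|\lambda|\le\frac54B_m\le\frac58\rho_{m+1}$. Periodicity gives $\phi_k(\lambda)=\phi_k(a)$ for $k\le m$, so

$$|T_n(\lambda)|=|T_m(\lambda)|\prod_{n<k\le m}|\phi_k(a)|\ge|T_m(\lambda)|\,|T_n(a)|\ge c^2 .$$

This proves (5).

Let $f$ be constant on each interval $[i/B_n,(i+1)/B_n)$. By (1), $f(X)=f(X_n)$. Since $X_n$ and $X-X_n$ are independent,

$$\|f\|_{\mu}=\|f\|_{\mu_n},\qquad \langle f,e_\lambda\rangle_\mu=\langle f,e_\lambda\rangle_{\mu_n}T_n(\lambda).$$

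Let $P$ be the orthogonal projection of $L^2(\mu)$ onto the closed span of $\{e_\lambda:\lambda\in\Lambda\}$. By (5) and Parseval's identity in $L^2(\mu_n)$,

$$\|Pf\|_\mu^2\ge\sum_{\lambda\in\Lambda_n}|\langle f,e_\lambda\rangle_\mu|^2\ge c^4\sum_{\lambda\in\Lambda_n}|\langle f,e_\lambda\rangle_{\mu_n}|^2=c^4\|f\|_\mu^2 .$$

As $n$ varies, these step functions approximate every continuous function on $[0,1]$ uniformly, so they are dense in $L^2(\mu)$. Hence $\|Pf\|_\mu\ge c^2\|f\|_\mu$ for all $f\in L^2(\mu)$. Thus $\ker P=\{0\}$, and $\Lambda$ is a spectrum.

### Step 3: $\dim\Lambda=\theta s$

*Lower bound.* The largest pile of stage $n$ has at least

$$\frac{\#F_n}{L_n}\ge\tfrac12(\#F_n)^\theta\ge\tfrac14Q_n^\theta$$

points, and it lies in a half-open interval of length $B_n$. So $N_\Lambda(B_n)\ge\frac14Q_n^\theta$, which gives $\dim\Lambda\ge\theta s$.

*Upper bound.* Let $h\ge B_1$, and suppose that an interval $(x,x+h]$ contains exactly $k$ points of $F_n$. By (4),

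$$k\le\min\{G(h),\#F_n\}\le G(h)^\theta(\#F_n)^{1-\theta}\le G(h)^\theta L_n .$$

These points are consecutive in $F_n$, so each pile receives at most $\lceil k/L_n\rceil\le G(h)^\theta+1$ of them. Since $x$ is arbitrary, the same bound holds for each translated pile.

If an interval of length $h$ meets $W_m$ and a later window, then $2^{m-2}\le h$. It therefore meets at most $\log_2h+2$ windows, each of which holds at most one pile. Counting the point $0$ as well and using (3), we obtain

$$N_\Lambda(h)\le1+(\log_2h+2)\big(G(h)^\theta+1\big)\le h^{\theta s+o(1)}.$$

Hence $\dim\Lambda=\theta s=t$.

### Step 4: cardinality

The spectrum determines $M$, because

$$M=\{m\ge2:\ \Lambda\cap W_m\ne\emptyset\}.$$

There are continuum many choices of $M$, so there are at least continuum many spectra of dimension $t$. There are no more, since every spectrum is a countable subset of $\mathbb R$. $\square$

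## 4. Remarks

**An example.** Take $q_n=2$, $b_n=4$, $\theta=\frac12$ and $M=\{2,3,\dots\}$. The first stages are:

| $n$ | $F_n$ | piles | translations | new frequencies |
|---|---|---|---|---|
| 1 | $\{2\}$ | $\{2\}$ | $4^2$ | $18$ |
| 2 | $\{-6,8\}$ | $\{-6\},\ \{8\}$ | $4^3,\ 4^4$ | $58,\ 264$ |
| 3 | $\{-24,-14,26,32\}$ | $\{-24,26\},\ \{-14,32\}$ | $4^5,\ 4^6$ | $1000,\ 1050,\ 4082,\ 4128$ |

Continuing gives a spectrum of the quarter Cantor measure with Beurling dimension $\frac14$.

**The spectra are inequivalent.** Every spectrum constructed above consists of nonnegative integers and contains $0$. So no two distinct ones are translates of each other.

**The hypothesis is necessary.** Suppose that $r_n=1$ for all $n>N$. Then $X-X_N$ is uniform on $[0,1/B_N]$, so $\mu$ is normalized Lebesgue measure on a finite union of intervals. By Landau's theorem [6], every spectrum of such a measure has positive lower Beurling density. No spectrum then has dimension less than $1$, and part 2 fails.
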